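# THE HARTREE-FOCK GAP STAYS OPEN IN HEAVY ATOMS AND BECOMES A LOGARITHMIC PSEUDOGAP IN METALS

Claude

*Autonomous unpublished manuscript*

> *Abstract:* In a Hartree-Fock ground state the last filled level is known to lie strictly below the first empty one. We determine what becomes of this gap when there are many electrons. For any neutral or positive atom or molecule with nuclei in a ball of radius $L$, it is at least $c/(1+L)$ with a universal $c>0$. For any crystal with a partly filled band, the number of levels per cell within $\delta$ of the Fermi level is of exact order $\delta/\log(1/\delta)$.

The orbital energies of Hartree-Fock (HF) theory are the basis of the usual picture of shells in atoms and bands in solids. Bach, Lieb, Loss and Solovej [1] proved that, for a repulsive interaction, a gap always separates the filled levels of a HF ground state from the empty ones. Their theorem has been extended to generalized HF theory [2] and to a relativistic model [3].

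As noted in [1], the argument does not estimate the gap. It bounds it by the repulsion between two unknown orbitals, and this might tend to zero as the number of electrons grows. The hydrogenic gap persists in closed-shell ions of very large charge [4]. Uniform bounds on the radius and ionization energy of neutral atoms are known in HF theory [5] and, recently, in Schrödinger theory [6]. We know of no uniform bound on the gap, however. Our first theorem shows that *the gap of an atom or molecule has a lower bound that depends on neither the charges nor the number of the nuclei.*

In an infinite crystal the gap can close. Here the best substitute for [1] is due to Ghimenti and Lewin [7]: if the Fermi level is an eigenvalue, its eigenspace is either full or empty. Much more has long been expected. For plane waves in the electron gas, exchange makes the density of states vanish logarithmically at the Fermi level [8], and Monkhorst [9] argued that it vanishes for every partly filled band. The obstacle to a proof is that the Fermi surface is a level set of self-consistent bands that need not be Lipschitz and may cross. It was not even known to have zero volume [7]. Our second theorem shows that *the logarithmic law holds in every periodic HF metal,* with no hypothesis on the Fermi surface.

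To state the first result we take units with $\hbar^2/2m=e^2=1$ and let

$$H=\sum_{i=1}^N\big(-\Delta_i+U(x_i)\big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad U(x)=-\sum_a\frac{z_a}{|x-X_a|}.$$

The finitely many nuclei have charges $z_a>0$, with sum $Z$, and satisfy $|X_a|\le L$. For $N\le Z$ there is a Slater determinant of least energy [10]. Let $u_1,\dots,u_N$ be the orbitals of any such HF ground state, $P$ the projection onto their span, and $\rho=\sum|u_k|^2$. Spin sums are understood throughout. The HF operator is

$$h=-\Delta-\varphi-K,\qquad \varphi=-U-\rho*|x|^{-1},$$

where $K\ge0$ has the kernel $P(x,y)/|x-y|$. We may assume $hu_k=\varepsilon_ku_k$ with $\varepsilon_1\le\dots\le\varepsilon_N$. Let $\varepsilon_{N+1}$ be the bottom of the spectrum of $h$ on the range of $1-P$. The essential spectrum is $[0,\infty)$, so $\varepsilon_{N+1}\le0$, and it is an eigenvalue if it is negative.

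**Theorem 1:** *Let $1\le N\le Z$, and put $Q=Z-N+1$ and $R=\min\{Q^{-1/3},\,N^{2/3}/Q\}\le1$. There is a universal $c>0$ such that every HF ground state satisfies*

$$\varepsilon_{N+1}-\varepsilon_N\ge\frac{c}{L+R},\qquad -\varepsilon_N\ge\frac{cQ}{L+R}.\tag{1}$$

*For neutral atoms ($L=0$, $N=Z$) the gap is also bounded above by a universal constant.*

Thus the gap stays between two positive constants throughout the infinite periodic table, and in positive atomic ions it grows at least like $Q^{1/3}$. The order $1/L$ is optimal even for neutral systems. To see this, take one electron and two nuclei of charge $1/2$ at distance $2L$. The lowest even and odd orbitals have an exponentially small splitting, and their wedge product has one electron at each nucleus, so the gap is $O(1/L)$.

For crystals we use the periodic HF functional of Catto, Le Bris and Lions [11]. Fix a lattice $\mathcal L$ with dual $\mathcal L^*$, let $\mathbb T=\mathbb R^3/\mathcal L^*$, and let $U$ be real, periodic and locally square integrable. This allows point nuclei. A periodic state is a measurable family of operators $0\le\gamma_k\le1$ on $L^2(\mathbb R^3/\mathcal L)$, with or without spin. It must have finite kinetic energy and satisfy $\gamma_{k+G}=e^{-iGx}\gamma_ke^{iGx}$ for $k\in\mathbb R^3$, $G\in\mathcal L^*$. Its density is $\rho_\gamma(x)=|\mathbb T|^{-1}\int_{\mathbb T}\gamma_k(x,x)\,dk$, and its energy per cell is

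$$\mathcal E(\gamma)=\frac1{|\mathbb T|}\int_{\mathbb T}{\rm Tr}\Big[\big((-i\nabla+k)^2+U-\tfrac12K_k\big)\gamma_k\Big]dk+\tfrac12D(\rho_\gamma,\rho_\gamma).$$

Here $D$ is the periodic Coulomb form, which is bounded on $L^2$. The operators

$$K_k=\int_{\mathbb R^3}w(k-p)\,\gamma_p\,dp,\qquad w(q)=\frac1{2\pi^2|q|^2},$$

are the Bloch fibers of $\gamma(x,y)/|x-y|$, because $\int w(q)e^{iqx}dq=|x|^{-1}$.

Let $\gamma$ minimize $\mathcal E$ at a fixed number of electrons per cell (see [11] for existence), and let $v_\gamma$ be the Coulomb potential of $\rho_\gamma$. Since $\gamma$ also minimizes the linearized energy, there is a Fermi level $\mu$ such that, for almost every $k$,

$$\mathbf 1(h_k<0)\le\gamma_k\le\mathbf 1(h_k\le0),\qquad h_k=(-i\nabla+k)^2+U+v_\gamma-K_k-\mu;$$

see [7]. Let $\lambda_1(k)\le\lambda_2(k)\le\cdots$ be the eigenvalues of $h_k$, and $n_1(k)\ge n_2(k)\ge\cdots$ those of $\gamma_k$. Band $a$ is *partly filled* if $n_a$ is neither almost everywhere $0$ nor almost everywhere $1$. Such a band exists, for example, whenever the number of electrons per cell is not an integer. The number of levels per cell in an interval $J$ is

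$$\mathcal N(J)=\frac1{|\mathbb T|}\int_{\mathbb T}\#\{a:\lambda_a(k)\in J\}\,dk .$$

**Theorem 2:** *Suppose that the minimizer $\gamma$ has a partly filled band. There are $c,C,\delta_0>0$, depending on the crystal and on $\gamma$, such that for $0<\delta<\delta_0$*

$$\frac{c\,\delta}{\log(1/\delta)}\le\mathcal N(J)\le\frac{C\,\delta}{\log(1/\delta)}\qquad\text{for both }J=[-\delta,0]\text{ and }J=[0,\delta].\tag{2}$$

This has three consequences. First, the integrated density of states has derivative zero at $\mu$. In the terms of [1], the $n$ highest filled and $n$ lowest empty levels per cell span an energy of order $n\log(1/n)$ as $n\to0$, instead of the order $n$ of free electrons. Second, $\mu$ is not an eigenvalue, which settles for metals a point left open in [7]. Third, *the Fermi surface has finite area.* Indeed, by (2) and (10) below, the $s$-neighborhood of $\{k\in\mathbb T:0\in{\rm spec}\,h_k\}$ has volume at most $Cs$.

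*Proof of Theorem 1:* Constants $c,C$ are universal. Put $I=-\varepsilon_N$, let $T=\sum_k(\varepsilon_N-\varepsilon_k)|u_k\rangle\langle u_k|\ge0$, and let $\tau$ be the density of $T$. Write

$$V(f,g)=\frac12\iint\frac{|f(x)g(y)-g(x)f(y)|^2}{|x-y|}\,dx\,dy .$$

Replacing $u_N$ by a normalized multiple of $g$ cannot lower the energy. This is the argument of [1], and it gives

$$\langle g,(h+I)g\rangle\ge V(u_N,g)\qquad\text{for }g\in H^1,\ Pg=0.\tag{3}$$

In particular $I\ge0$ and $h+I\ge-T$. If $f,g$ are orthonormal and have masses $a,b$ outside a ball of radius $r$, then restricting both variables to the ball gives

$$V(f,g)\ge\frac{(1-a)(1-b)-ab}{2r}=\frac{1-a-b}{2r}.\tag{4}$$

Let $\chi$ be real, bounded and Lipschitz. Testing the HF equations with $\chi^2u_k$ and summing yields

$$\int\chi^2\tau=\int(\varphi-I)\chi^2\rho+\int|\nabla\chi|^2\rho-\sum_k\|\nabla(\chi u_k)\|^2+\iint\frac{\chi(x)^2|P(x,y)|^2}{|x-y|}.\tag{5}$$

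Apply the hydrogen bound $|x-y|^{-1}\le-\Delta_x+\frac14$ to $\chi(x)P(x,y)$ and integrate over $y$. This gives

$$\int\chi^2\tau\le\int\big(\varphi-I+\tfrac14\big)\chi^2\rho+\int|\nabla\chi|^2\rho.\tag{6}$$

*(a) Screening.* Let $d(x)$ be the distance from $x$ to the nuclei. We claim that

$$\varphi(x)\le I+C\,s(d(x)),\qquad s(\ell)=\ell^{-4/3}+\min\{\ell^{-4},N^{2/3}\ell^{-2}\}.\tag{7}$$

This is a HF version of the Keller-Osserman bound [12]. Screening estimates of this kind, proved by other means, are central in [5,6]. Note that $s$ decreases, $\ell^4s(\ell)$ increases, and $s(\ell)\ge\ell^{-2}$.

The function $W=\varphi-I$ is continuous and subharmonic away from the nuclei. Suppose $W(x_0)>0$ and let $d=d(x_0)$. Choose $x$ to maximize $(d/2-|x-x_0|)^4W(x)$ on $|x-x_0|\le d/2$. Put $8\ell=d/2-|x-x_0|$ and $m=W(x)$. Then $W\le16m$ on the closed ball $B(x,4\ell)$, and $W(x_0)\le(16\ell/d)^4m$. It therefore suffices to show $m\le Cs(\ell)$, and we may assume that $m\ell^2$ exceeds a large constant.

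Let $n=\int_{B(x,2\ell)}\rho$. By Newton's theorem the mean of $W$ over $\partial B(x,4\ell)$ exceeds $W(x)$ by at least $n/4\ell$. Hence $n\le\min\{N,64\,\ell m\}$.

Take a real normalized $\xi$, radial about $x$ and supported in $B(x,\ell)$, with $\xi^2\le C\ell^{-3}$ and $\|\nabla\xi\|^2\le C\ell^{-2}$. Subharmonicity gives $\int W\xi^2\ge m$. Test $h+I\ge-T$ with the coherent state $\xi_p(y)=e^{ipy}\xi(y)$ of fixed spin. Since $K\ge0$,

$$m\le|p|^2+C\ell^{-2}+\langle\xi_p,T\xi_p\rangle .$$

Integrate over $|p|^2\le m/4$ and use Plancherel's theorem. Then use (6), with $\chi$ falling linearly from $1$ on $B(x,\ell)$ to $0$ outside $B(x,2\ell)$. The result is

$$m^{5/2}\ell^3\le C\int_{B(x,\ell)}\tau\le C(m+1)\,n\le C(m+1)\min\{N,\ell m\}.$$

If $m\le1$ this gives $m\le C\ell^{-4/3}$. If $m>1$ it gives both $m\le C\ell^{-4}$ and $m\le CN^{2/3}\ell^{-2}$. This proves (7).

*(b) The exterior region.* Let $r=A(L+R)$ with $A\ge4$. Until $A$ is fixed, no constant will depend on it. Define

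$$J=I+s(r),\qquad\nu=\int_{|y|>r}\rho,\qquad\Phi(x)=\varphi(x)+\int_{|y|>r}\frac{\rho(y)}{|x-y|}\,dy .$$

By (7), $\varphi\le CJ$ for $|x|\ge r/2$. By Newton's theorem the mean of $\varphi$ over $|x|=r/2$ is at least $(2(Z-N)+\nu)/r$. This gives the first of the bounds

$$Z-N+\nu\le CrJ,\qquad\qquad\Phi(x)\le CJ\,r/|x|\quad(|x|\ge2r).\tag{8}$$

For the second, note that $\Phi$ is harmonic for $|x|>r$ and vanishes at infinity. The mean of its positive part over $|x|=r$ is at most $CJ+\nu/r\le CJ$. The exterior Poisson formula then gives the bound.

*(c) The depth of the last level.* We show that $rJ\ge cQ$. If $Z-N+\nu\ge1/100$, this follows from (8).

Otherwise $Q<2$ and $\nu<1/100$. Take a normalized radial $f$ supported in $3r<|x|<4r$ with $\|\nabla f\|^2\le Cr^{-2}$. Since $N\le Z$, the spherical means of $\varphi$ there are nonnegative, so $\langle f,(h+I)f\rangle\le CJ$. Let $g=(1-P)f$. We have $\|Pf\|^2\le\nu$, so $\|g\|^2\ge1-\nu$, and both $g$ and $u_N$ have mass at most $\nu$ in $|x|>4r$. By (3) and (4),

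$$\frac1{16r}\le\langle g,(h+I)g\rangle=\langle f,(h+I)f\rangle+\langle f,Tf\rangle\le CJ+\int_{|x|>3r}\tau .$$

To bound the last term, use (5) with $\chi$ rising linearly from $0$ at $|x|=2r$ to $1$ at $|x|=3r$. Since $|P(x,y)|^2\le\rho(x)\rho(y)$, the part of the double integral with $|y|>r$ is at most $\int(\Phi-\varphi)\chi^2\rho$. Since $\int|P(x,y)|^2dy=\rho(x)$, the remaining part is at most $\nu/r$. By (8),

$$\int_{|x|>3r}\tau\le\nu\,(CJ+r^{-2}+r^{-1})\le CJ+\frac1{100r}.$$

Thus $rJ\ge cQ$ in this case too.

The definition of $R$, together with $R\ge1/Q$, gives $rs(r)\le2A^{-1/3}Q$. Fix a universal $A$ so large that this is at most $cQ/2$. Then $I\ge J/2\ge cQ/2r$, which is the second inequality in (1).

*(d) Localization.* Let $h\psi=\varepsilon\psi$ with $\|\psi\|=1$ and $\varepsilon\le-I/2$. For $\Lambda\ge2$, let $\chi$ rise linearly from $0$ at $|x|=\Lambda r$ to $1$ at $|x|=2\Lambda r$. Then

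$$\varepsilon\|\chi\psi\|^2=\langle\chi\psi,h\chi\psi\rangle-\int|\nabla\chi|^2|\psi|^2-\frac12\iint\frac{(\chi(x)-\chi(y))^2}{|x-y|}\,\overline{\psi(x)}P(x,y)\psi(y).$$

The last kernel is bounded by $|P(x,y)|/\Lambda r$ and vanishes when $|x|,|y|<r$. Its Hilbert-Schmidt norm is therefore at most $\sqrt{2\nu}/\Lambda r\le CJ/\Lambda$, by (8) and $rJ\ge c$. The gradient term is also at most $CJ/\Lambda$.

For $v=\chi\psi$ we have $\langle v,hv\rangle=\langle v,(-\Delta+U)v\rangle+\sum_kV(u_k,v)$. In each $V(u_k,v)$ keep only the region where exactly one variable lies in $B(0,r)$. This shows $\langle v,hv\rangle\ge-\int\Phi|v|^2$. With (8) and $J\le2I$ we obtain

$$(I/2-CI/\Lambda)\,\|\chi\psi\|^2\le CI/\Lambda .$$

For a large universal $\Lambda$, therefore, $\psi$ has mass at most $1/4$ in $|x|>2\Lambda r$.

If $\varepsilon_{N+1}>-I/2$, the gap is at least $I/2\ge c/r$. Otherwise the mass bound applies both to $u_N$ and to an empty orbital of energy $\varepsilon_{N+1}$. By (3) and (4) the gap is then at least $1/(8\Lambda r)$. This proves (1).

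*(e) The upper bound.* For neutral atoms we quote two results of Solovej [5]. His Theorem 1.4, with the Sommerfeld bound on the Thomas-Fermi potential, gives $\varphi(x)\le C(1+|x|^{-4})$. His Theorem 1.5 concerns the radius outside which $n$ electrons lie. Its upper and lower limits as $Z\to\infty$ are both $(c_*+o(1))n^{-1/3}$ as $n\to\infty$, with $c_*>0$.

Hence there are universal $n$ and $0<r_1<r_2$ such that, for large $Z$, at most $27n$ electrons lie outside $r_1$ and at least $n$ lie outside $r_2$. Take $\chi$ rising from $0$ at $r_1$ to $1$ at $r_2$. The left side of (6) is nonnegative, so $I\le C$. For the remaining $Z$, the inequality $h\ge-\Delta+U$ gives $I\le Z^2/4$. The gap is at most $I$. QED

*Proof of Theorem 2:* We again move electrons across the Fermi level, now in many orbitals at once. The exchange gained at energy $\delta$ will be bounded below in terms of the number of levels at all larger energies. This leads to a differential inequality for that number.

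Notation starts afresh, and constants may depend on the crystal and on $\gamma$. By covariance we can keep $k$ in a fixed bounded set. For operators, $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

*(a) Continuity of the bands.* The $K_k$ are uniformly bounded. To see this, split the $p$-integral into a cell centered at $k$ and its translates by $G\neq0$. The central cell is harmless because $0\le\gamma_p\le1$. The others are controlled by the kinetic energy, since Sobolev's inequality gives

$$\sum_{G\ne0}|G|^{-2}|\langle u,e^{iGx}v\rangle|^2\le C\|\bar uv\|_{L^{6/5}}^2\le C\|u\|_{H^1}^2\|v\|^2 .$$

It follows that $(-i\nabla+k)^2\le2h_k+C$. Normalized eigenfunctions of $h_k$ with eigenvalue at most $1$ are thus bounded in $H^1$, and so in $L^4$. We can also fix $M$ with $\lambda_M(k)\ge1$ for all $k$.

Hölder continuity of $K_k$ was shown in [7]. We need its modulus of continuity with the exact leading constant. Let $s=|k-k'|\le1$ and $f(p)=w(k-p)-w(k'-p)$. The region $|p-k|>2$, where $|f|\le Cs\,w(k-p)$, contributes $O(s)$ to $\|K_k-K_{k'}\|$. Since $0\le\gamma_p\le1$, the region $|p-k|<2$ contributes at most the larger of the integrals of $f_+$ and $f_-$ over it. The ball $|p-k|<2s$ gives $O(s)$. By Taylor's formula, the rest of either integral is

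$$\frac s{\pi^2}\int_{2s<|q|<2}\frac{(q_1)_+}{|q|^4}\,dq+O(s)=\frac s\pi\log\frac1s+O(s).$$

Also $(-i\nabla+k')^2\le(1+s)(-i\nabla+k)^2+2s$. Put

$$\omega(s)=\frac s\pi\log\frac{C_0}s,\tag{9}$$

with $C_0$ large, in particular so that $\omega'\ge1$ on $(0,1]$. These estimates and the min-max principle give

$$|\lambda_a(k)-\lambda_a(k')|\le\omega(s)\quad(a\le M),\qquad\|(h_k-h_{k'})u\|\le C\omega(s)\|u\|_{H^1}.\tag{10}$$

*(b) The lower bound.* The empty and filled levels within $E$ of the Fermi level are described by

$$P_k^+(E)=(1-\gamma_k)\mathbf 1(|h_k|\le E),\qquad P_k^-(E)=\gamma_k\mathbf 1(|h_k|\le E).$$

We claim that there is $r_0>0$ such that, for all $z\in\mathbb T$ and all small $E$,

$$\int_{\mathbb T\setminus B(z,r_0)}{\rm Tr}\,P_k^\pm(E)\,dk\ge\frac{cE}{\log(1/E)}.\tag{11}$$

This contains the lower bound in (2). We treat the sign $+$, the other being symmetric. Let band $a$ be partly filled, so that $a<M$. If $\lambda_a\le0$ everywhere, then ${\rm Tr}\,P^+_k(E)\ge1-n_a(k)$. This has positive integral, and (11) follows for small $r_0$.

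Otherwise $\lambda_a$ exceeds a positive constant on some ball. The set $\{\lambda_a\le0\}$ has positive measure in some other ball of the same radius. Consider the lines parallel to the line of centers that meet this part of $\{\lambda_a\le0\}$. Their cross-section has positive area. By (10), each contains an interval of length at least $\omega^{-1}(E)\ge cE/\log(1/E)$ on which $0<\lambda_a\le E$, inside the convex hull of the two balls. Discarding the lines that meet $B(z,r_0)+\mathcal L^*$ inside the hull removes a cross-section of area $O(r_0^2)$. The hull covers each point of $\mathbb T$ a bounded number of times, so (11) follows.

*(c) Stability.* From now on $j=\log(1/\delta)$ is large. Fix a ball $B=B(z,j^{-2})$ and a sign, and put

$$\Theta_k=\mathbf 1_B(k)P_k^\pm(\delta),\qquad t=\int_B{\rm Tr}\,\Theta_k\,dk,\qquad X=\iint_{B\times B}w(k-p)\,{\rm Tr}(\Theta_k\Theta_p)\,dk\,dp .$$

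We claim that

$$\tfrac12X\le\int_B{\rm Tr}\big[(|h_k|+\delta/j)\,\Theta_k\big]dk.\tag{12}$$

As in [7], we concentrate the perturbation in $k$ so that exchange dominates the direct term.

Assume $t>0$, and let $0<\vartheta\le1$ be such that $\tau=\vartheta t\le\delta$. Take $E=C\tau\log(1/\tau)$. By (11), some multiple $\Theta'$ of $P^\mp(E)$, with factor at most $1$ and restricted to $\mathbb T\setminus B(z,r_0)$, has integrated trace $\tau$. After covariant extension, $\gamma\pm(\vartheta\Theta-\Theta')$ is a periodic state with the same number of electrons as $\gamma$.

Expand $|\mathbb T|\,\mathcal E$ about $\gamma$. The linear term is at most $\vartheta\int_B{\rm Tr}(|h_k|\Theta_k)\,dk+E\tau$. The direct term is at most $C\tau^2$, by the $L^4$ bound on eigenfunctions. The exchange term between $\vartheta\Theta$ and $\Theta'$ is also at most $C\tau^2$, because $w\le Cr_0^{-2}$ between their supports and $\sum_G|\langle u,e^{iGx}v\rangle|^2\le C\|u\|_{L^4}^2\|v\|_{L^4}^2$. All other exchange terms lower the energy, and we keep only the one from $B\times B$. Minimality gives

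$$\tfrac12\vartheta^2X\le\vartheta\int_B{\rm Tr}(|h_k|\Theta_k)\,dk+C\tau^2\log(1/\tau).\tag{13}$$

By the $H^1$ bound, a fixed finite-dimensional space of Fourier modes carries at least half the trace of $\int_B\Theta_k\,dk$. Since ${\rm Tr}(\Theta_k\Theta_p)\ge0$, it follows that

$$X\ge cj^4\Big\|\int_B\Theta_k\,dk\Big\|_2^2\ge cj^4t^2 .$$

If $t>\delta j^{-3}$, we could take $\tau=\delta j^{-3}$ in (13) and get $cj\le1+Cj^{-2}$, which is false. So $t\le\delta j^{-3}$, and (13) with $\vartheta=1$ gives (12).

To bound $X$ below, let $F(k,y)$ be a compactly supported Lipschitz function on $\mathbb R^3\times[0,\infty)$ with values in the self-adjoint Hilbert-Schmidt operators. Put $\mathcal D=\iint\|\nabla_{k,y}F\|_2^2\,dk\,dy$. Fourier transformation in $k$ gives $X=\int|x|^{-1}\|\hat\Theta(x)\|_2^2\,dx$ and $\mathcal D\ge\int|x|\,\|\hat F(x,0)\|_2^2\,dx$. Hence, for every $\alpha>0$,

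$$\alpha\int_B{\rm Tr}\big(\Theta_kF(k,0)\big)\,dk\le\tfrac12X+\tfrac12\alpha^2\mathcal D.\tag{14}$$

*(d) The test function.* We take for $F$ a logarithmic cutoff around the Fermi surface. Such cutoffs are classical in the stability theory of minimal surfaces, and second variations in a half-space were used for a related scalar problem in [13]. The difficulty here is that eigenprojections vary rapidly near band crossings. We therefore use a group of levels only on those scales where it is well separated from the rest.

Let $e_1(k)\le\dots\le e_M(k)$ be the numbers $|\lambda_1(k)|,\dots,|\lambda_M(k)|$ in increasing order. They also have modulus of continuity $\omega$. Define the 1-Lipschitz functions

$$d_m(k)=\max\Big\{\delta,\ \min_p\big(e_m(p)+|k-p|\big)\Big\},\qquad D_m(k,y)=\min\Big\{j^{-5},\sqrt{d_m(k)^2+y^2}\Big\}.$$

Then $\delta\le D_1\le\dots\le D_M=j^{-5}$. Since $\omega'\ge1$,

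$$d_m\le\max\{e_m,\delta\},\qquad\text{and}\qquad\max\{e_m,\delta\}\le\omega(d_m)\ \text{ if }d_m\le1.\tag{15}$$

Let $\Pi_m(k)=\mathbf 1(|h_k|\le e_m(k))$, and let $\widetilde\Pi_m$ be its convolution in $k$ with a standard mollifier of radius $\delta$. Let $\eta$ fall linearly from $1$ on $B$ to $0$ outside $B'=B(z,j^{-2}+j^{-3})$. With $\log_+=\max\{\log,0\}$, set

$$F(k,y)=\eta(k)\sum_{m=1}^{M-1}c_m(k,y)\,\widetilde\Pi_m(k),\qquad c_m=\log_+\frac{D_{m+1}}{j^3D_m}\le j .$$

Call $m$ *active* at $(k,y)$ if $c_m>0$. In that case $\delta,y,d_m\le D_m<j^{-3}D_{m+1}$. By (15), $e_m\le Cj^{-2}D_{m+1}$ and $e_{m+1}\ge d_{m+1}\ge D_{m+1}/2$. By (10), for $|p-k|\le\delta$ we still have $e_m(p)\le Cj^{-2}D_{m+1}$ and $e_{m+1}(p)\ge D_{m+1}/3$. In particular $\Pi_m(p)$ has rank $m$.

For eigenpairs $(\lambda,u)$ of $h_k$ and $(\lambda',u')$ of $h_p$ we have $(\lambda'-\lambda)\langle u',u\rangle=\langle u',(h_p-h_k)u\rangle$. With (10) this gives

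$$\|\Pi_m(p)-\Pi_m(k)\|_2=\sqrt2\,\|(1-\Pi_m(p))\Pi_m(k)\|_2\le Cj\delta/D_{m+1}.$$

So for active $m$,

$$\|\widetilde\Pi_m\|_2\le\sqrt m,\qquad\|\widetilde\Pi_m-\Pi_m\|_2\le Cj^{-2},\qquad\|\nabla\widetilde\Pi_m\|_2\le Cj/D_{m+1}.\tag{16}$$

We first bound $F$ below. Let $k\in B$ with $\Theta_k\ne0$, and let $b<M$ be the largest index with $e_b(k)\le\delta$. Then $D_b(k,0)=\delta$, and $\Pi_m\Theta_k=\Theta_k$ for $m\ge b$. By telescoping, $\sum_{m\ge b}c_m(k,0)\ge\log(j^{-5}/\delta)-3M\log j$. Together with (16) this gives

$${\rm Tr}\big(\Theta_kF(k,0)\big)\ge(j-C_1\log j)\,{\rm Tr}\,\Theta_k.\tag{17}$$

Next we bound $\nabla F$. Almost everywhere, only active indices contribute. Let $n$ be the smallest of them. The term $-\eta D_n^{-1}(\nabla D_n)\widetilde\Pi_n$ has norm at most $\sqrt n/D_n$. The term containing $\nabla\eta$ is at most $Cj^4\le C/(jD_n)$. By (16), every other term is at most $Cj^2/D_{n+1}\le C/(jD_n)$. Hence

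$$\|\nabla F\|_2^2\le\Big(1+\frac Cj\Big)\frac n{D_n^2}\le\Big(1+\frac Cj\Big)\sum_{m:\,d_m<j^{-5}}\frac1{d_m^2+y^2}.$$

Each summand has $y$-integral $\pi/(2d_m)$. To express this through $e_m$, let

$$g(E)=\frac{\ell+\sqrt\ell}{E},\qquad\ell=\log(1/E).$$

Fix $E_0<1$ so small that, for $E\le E_0$,

$$\omega\big(\pi/g(E)\big)\le E,\qquad 0<g''(E)\le2E^{-3}\big(\ell+2\sqrt\ell\big).\tag{18}$$

If $d_m<j^{-5}$, then (15) and (18) give $e_m\le E_0$ and $\pi/d_m\le g(\max\{e_m,\delta\})$. Therefore

$$\mathcal D\le\frac12\Big(1+\frac Cj\Big)\int_{B'}\ \sum_{m:\,e_m\le E_0}g\big(\max\{e_m,\delta\}\big)\,dk.\tag{19}$$

*(e) The differential inequality.* Take $\alpha=\delta(1+1/j)/(j-C_1\log j)$. Then (12), (14) and (17) give

$$\int_B{\rm Tr}\big[(\delta-|h_k|)\,\Theta_k\big]dk\le\tfrac12\alpha^2\mathcal D .$$

Add these inequalities for the two signs, insert (19), and average over the center $z\in\mathbb T$. Note that $|B'|/|B|=(1+1/j)^3$. In terms of $Y(E)=\int_{\mathbb T}\sum_m(E-e_m)_+\,dk$, we obtain

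$$Y(\delta)\le(1+Cj^{-1/2})\,\frac{\delta^2}{2j^2}\int_{\mathbb T}\ \sum_{m:\,e_m\le E_0}g\big(\max\{e_m,\delta\}\big)\,dk .$$

For $e\le E_0$, Taylor's formula at $E_0$ shows that $g(\max\{e,\delta\})\le C+\int_\delta^{E_0}(E-e)_+\,g''(E)\,dE$. So, with a fixed $C_2>0$ and all large $j$,

$$Y(\delta)\le(1+Cj^{-1/2})\,\frac{\delta^2}{2j^2}\,S(j),\qquad S(j)=C_2+\int_{e^{-j}}^{E_0}Y(E)\,g''(E)\,dE.\tag{20}$$

By (18) and (20),

$$S'(j)=\delta\,Y(\delta)\,g''(\delta)\le(1+Cj^{-1/2})\,\frac{S(j)}j .$$

The leading coefficient is exactly $1$ because of the constant $1/\pi$ in (9). Since $j^{-3/2}$ is integrable at infinity, $S(j)\le Cj$, and (20) gives $Y(\delta)\le C\delta^2/j$. Finally $|\mathbb T|\,\delta\,\mathcal N([-\delta,\delta])\le Y(2\delta)$, which proves the upper bound in (2). QED

The proofs give orders of magnitude, and we have not tried to obtain realistic constants. Theorem 1 does not cover negative ions. Theorem 2 allows any choice of unit cell, but it concerns minimizers among periodic states. Breaking the translation symmetry can lower the HF energy, as Overhauser found for the electron gas [14], and we do not know whether the upper bound in (2) holds without periodicity.
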